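# A short proof of the Duchin–Leininger–Rafi rigidity theorem for flat metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchin, Leininger and Rafi proved that the lengths of a set of simple closed curves determine every unit-area quadratic differential metric if and only if the set is dense in the space of projective measured foliations. We give a short proof for all surfaces covered by their theorem, closed or punctured. Sufficiency follows from the length–area inequality, and holds in a stronger form that allows arbitrary conformal metrics as competitors. Necessity is a dimension count, based on the bilinearity of the area of a triangle in the horizontal and vertical components of its sides.

## 1. Introduction

Let $S$ be a connected oriented surface of genus $g$ with $n$ punctures, and assume $\xi=3g-3+n\ge 2$. Let $\mathcal S$ be the set of isotopy classes of essential, nonperipheral simple closed curves. We regard it as a subset of the space $\mathcal{PMF}$ of projective measured foliations.

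Let $\mathrm{Flat}(S)$ be the space of unit-area metrics $|q|^{1/2}$ defined by integrable holomorphic quadratic differentials $q$, up to isotopy. For a metric $\rho$, let $\ell_\rho(\alpha)$ be the infimum of the lengths of piecewise smooth representatives of $\alpha$. We write $\ell_q$ when $\rho=|q|^{1/2}$. A set $\Sigma\subset\mathcal S$ is *spectrally rigid* if $q\mapsto(\ell_q(\alpha))_{\alpha\in\Sigma}$ is injective on $\mathrm{Flat}(S)$.

**Main Theorem** (Duchin–Leininger–Rafi [DLR, Theorem 2]). *A set $\Sigma\subset\mathcal S$ is spectrally rigid if and only if it is dense in $\mathcal{PMF}$.*

The case $\Sigma=\mathcal S$ is the simple length spectrum rigidity of flat metrics on $S$.

### Previous proofs

The proof in [DLR] that dense sets are rigid has four stages.

1. The behaviour of length under Dehn twists detects the cylinder curves of $q$.
2. The cylinder curves determine the Teichmüller disk of $q$. This uses Masur's theorem on the density of cylinder directions, the existence of uniquely ergodic directions, and a uniqueness theorem of Gardiner and Masur.
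3. Three horocycles locate $q$ within that disk.
4. Geodesic currents extend length continuously to measured foliations, which gives the passage from $\mathcal S$ to a dense subset.

Shi [Sh] proved the stronger statement that $\ell_q\le\ell_{q'}$ on $\mathcal S$ forces $q=q'$ in $\mathrm{Flat}(S)$. His proof also uses cylinder curves, Dehn twists and currents, as does Loving's extension of rigidity to differentials of higher order [Lo].

For the converse, [DLR] builds explicit deformations of flat surfaces carrying "magnetic" train tracks, out of seven kinds of building block. Fu [Fu] replaced this construction by a uniform dimension count. He constructs two maximal train tracks that meet efficiently, and a map from an open set of quadratic differentials to the weight space of one of them. Its fibres give isospectral families of dimension at least $2\xi-2$.

The simplest earlier proof known to me thus combines [DLR] for sufficiency with [Fu] for necessity.

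### What is new

We prove the two directions in the following forms.

**Theorem A.** *Let $\Sigma\subset\mathcal S$ be dense in $\mathcal{PMF}$, and let $q$ be a quadratic differential of area $1$. Let $X$ be any point of the Teichmüller space of $S$, and let $\rho=\rho(z)|dz|$ be a conformal metric on $X$, with continuous nonnegative density and area at most $1$. If*
$$\ell_q(\alpha)\le\ell_\rho(\alpha)\qquad\text{for all }\alpha\in\Sigma,$$
*then $X$ is the marked Riemann surface underlying $q$, and $\rho=|q|^{1/2}$.*

**Theorem B.** *Let $\Sigma\subset\mathcal S$ be non-dense in $\mathcal{PMF}$. There are a nonempty open set $O\subset\mathrm{Flat}(S)$ and curves $\alpha_1,\dots,\alpha_d\in\Sigma$, with $d\le2\xi$, such that on $O$ the length of each $\alpha\in\Sigma$ is a fixed linear combination of the lengths of $\alpha_1,\dots,\alpha_d$. Consequently $\Sigma$ is not spectrally rigid.*

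The Main Theorem follows from Theorem B and from Theorem A applied to $\rho=|q'|^{1/2}$.

The main simplification is the proof of Theorem A. It replaces all four stages above by one inequality. It uses no flat geodesics, Dehn twists, ergodic theory or currents, and it does not need to extend length to foliations. The statement also strengthens Shi's theorem, since $\rho$ need not be flat and has no curvature restriction.

For Theorem B, the strategy of counting dimensions is Fu's. The simplification is that the train tracks and the map into their weight space are replaced by the formula for the area of a triangle.

The one substantial theorem that we add to the background of the earlier proofs is the Hubbard–Masur theorem. It concerns a single Riemann surface and says nothing about length spectra. No result of [DLR], [Fu] or [Sh] is assumed.

## 2. Notation and classical facts

For $X$ in Teichmüller space, let $Q(X)$ be the space of integrable holomorphic quadratic differentials on $X$, with norm (area) $\|\varphi\|=\int_X|\varphi|$. As $X$ varies, the nonzero differentials form a manifold $\mathcal Q$ of dimension $4\xi$. The quotient $\mathrm{Flat}(S)=\mathcal Q/\mathbb C^*$ is a manifold of dimension $4\xi-2$. We represent its points by differentials of area $1$.

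Let $\mathcal{MF}$ be the space of measured foliations, including $0$, and let $I$ denote intersection number. In a natural coordinate $z=x+iy$, in which $q=dz^2$, the vertical foliation $v(q)$ has transverse measure $|dx|$. By definition,
$$I(v(q),\alpha)=\inf_{c\in\alpha}\int_c|dx|.$$
The horizontal foliation $h(q)=v(-q)$ has transverse measure $|dy|$. More generally, $v_\theta(q)=v(e^{2i\theta}q)$ has transverse measure $|\mathrm{Re}(e^{i\theta}dz)|$.

We use the following standard facts. Theorem A needs only the first three.

**(F1) Measured foliations** (Thurston; see [FLP]). The space $\mathcal{MF}$ is homeomorphic to $\mathbb R^{2\xi}$, and the positive multiples of curves in $\mathcal S$ are dense in it. The function $I$ is continuous, symmetric, homogeneous in each variable, and invariant under mapping classes.

**(F2) The Hubbard–Masur theorem** ([HM]; see [Ga, Ch. 11] for punctured surfaces and [St, §21] for cylinders). For each $X$, the map $v\colon Q(X)\to\mathcal{MF}$ is a homeomorphism. Suppose $v(\varphi)=t\alpha$ with $t>0$ and $\alpha\in\mathcal S$. Then, outside a finite graph, $(X,\varphi)$ is a single Euclidean cylinder of width $t$, swept out by closed vertical leaves in the class $\alpha$.

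**(F3) Pairs of foliations** (see [GM]). The map $(v,h)\colon\mathcal Q\to\mathcal{MF}\times\mathcal{MF}$ is continuous and injective, and $I(v(q),h(q))=\|q\|$.

**(F4) Period coordinates** (see [Ve], [MS]). The differentials with only simple zeros and a simple pole at every puncture form a nonempty open subset of $\mathcal Q$. Any such $q_0$ has a triangulation by saddle connections, with vertices at the zeros and punctures. Represent each edge $e$ by a vector $z_e\in\mathbb C$, fixing a choice of sign. Each triangle imposes a relation $\pm z_e\pm z_{e'}\pm z_{e''}=0$, and the real solutions of these relations form a vector space $E$ of dimension $2\xi$. Regluing the triangles with perturbed edge vectors $z=a+ib$ gives a homeomorphism $(a,b)\mapsto q(a,b)$ from an open subset of $E\times E$ onto a neighbourhood of $q_0$ in $\mathcal Q$.

**(F5) Dynamics** (Thurston; see [FLP], [Iv], [MP]). Every orbit of the mapping class group in $\mathcal{PMF}$ is dense. There are a mapping class $f$ and points $\lambda^\pm\in\mathcal{PMF}$ such that $f^k\to\lambda^+$ uniformly on compact subsets of $\mathcal{PMF}\setminus\{\lambda^-\}$. Any pseudo-Anosov class has this property.

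**(F6) Geodesics** (see [BH, Chs. I.7, II.5, II.6]). The metric completion $Y$ of the universal cover of $(S,q)$ is $\mathrm{CAT}(0)$. A deck transformation representing $\alpha\in\mathcal S$ translates some complete geodesic of $Y$, called an axis, by the distance $\ell_q(\alpha)$. Each compact geodesic arc is a finite concatenation of Euclidean segments, broken only at *singular points*, that is, points above zeros or punctures.

We record one consequence:
$$I(v(q),v_\theta(q))=\|q\|\sin\theta\qquad(0\le\theta<\pi).\tag{1}$$
For $\theta=0$ this is $I(\mu,\mu)=0$, which follows from (F1). For $\theta>0$, compose the natural coordinates of $q$ with $(x,y)\mapsto(x,\ y\sin\theta-x\cos\theta)$. The resulting differential has area $\|q\|\sin\theta$, vertical foliation $v(q)$ and horizontal foliation $v_\theta(q)$, so (F3) gives (1).

## 3. Dense sets are rigid

*Proof of Theorem A.*

**Step 1: the length–area inequality.** We claim that for $\mu\in\{v(q),h(q)\}$ and every $\varphi\in Q(X)$,
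$$I(\mu,v(\varphi))\ \le\ \int_X\rho\,|\varphi|^{1/2}\ \le\ \|\varphi\|^{1/2}.\tag{2}$$
The second inequality is Cauchy–Schwarz. For the first, since $|dx|,|dy|\le|dz|$, we have
$$I(\mu,\alpha)\le\ell_q(\alpha)\le\ell_\rho(\alpha)\qquad(\alpha\in\Sigma).$$
Suppose $v(\varphi)=t\alpha$ with $t>0$ and $\alpha\in\Sigma$. Each closed vertical leaf in the cylinder of $\varphi$ has $\rho$-length at least $\ell_\rho(\alpha)$. Integrating across the cylinder gives
$$\int_X\rho\,|\varphi|^{1/2}\ \ge\ t\,\ell_\rho(\alpha)\ \ge\ I(\mu,t\alpha).$$
Such $\varphi$ are dense in $Q(X)$, by (F2) and the density of $\Sigma$. Both sides of the first inequality in (2) are continuous in $\varphi$. For the integral, this follows from Cauchy–Schwarz and $\big||\varphi|^{1/2}-|\psi|^{1/2}\big|\le|\varphi-\psi|^{1/2}$. This proves (2).

**Step 2: the metric $\rho$ is flat.** By (F2), choose $\varphi\in Q(X)$ with $v(\varphi)=v(q)$. Apply (2) to $\mu=v(q)$ and the differential $-\varphi$:
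$$\|\varphi\|=I(v(\varphi),v(-\varphi))\le\|\varphi\|^{1/2}.$$
Hence $\|\varphi\|\le1$. Now apply (2) to $\mu=h(q)$ and the differential $\varphi$:
$$1=I(h(q),v(q))\le\int_X\rho\,|\varphi|^{1/2}\le\|\varphi\|^{1/2}\le1.$$
Therefore $\|\varphi\|=1$, and
$$\int_X\big(\rho-|\varphi|^{1/2}\big)^2\le1-2+1=0.$$
So $\rho=|\varphi|^{1/2}$.

**Step 3: $\varphi=q$.** The hypotheses are unchanged if $q$ is replaced by $-q$. Thus Step 2 also gives $\psi\in Q(X)$ with $v(\psi)=h(q)$ and $\rho=|\psi|^{1/2}$. The meromorphic function $\psi/\varphi$ has modulus $1$, so $\psi=e^{2i\theta}\varphi$ for some $\theta\in[0,\pi)$. By (1),
$$\sin\theta=I(v(\varphi),v(\psi))=I(v(q),h(q))=1.$$
Thus $\psi=-\varphi$, and $h(\varphi)=v(\psi)=h(q)$. The differentials $\varphi$ and $q$ now have the same vertical and horizontal foliations. By (F3) they are the same point of $\mathcal Q$. ∎

The length–area method is classical. Steps 2 and 3 are modelled on the equality case of the inequality $I(\mu,\nu)^2\le\mathrm{Ext}_X(\mu)\,\mathrm{Ext}_X(\nu)$ for extremal length [GM], [Mi]. Shi [Sh] uses extremal length to compare two flat metrics in the same conformal class. Here the conformal classes are not known to agree, and the key is to realize the foliations of $q$ on the *other* surface $X$.

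## 4. Non-dense sets are not rigid

A *cone* will mean a subset of $\mathcal{MF}\setminus\{0\}$ invariant under positive scaling.

**Lemma 1.** *There are nonempty open cones $U,V$ such that the functions $I(\mu,\cdot)|_V$, for $\mu\in U$, span a vector space of dimension at most $2\xi$.*

*Proof.* Restrict a chart from (F4) to a product $A\times B$ of open balls in $E$. The piecewise affine homeomorphism from $q(a,b)$ to $q(a,b')$ respects the markings. It preserves the real parts of all edge vectors, so it preserves $|dx|$. Hence $v(q(a,b))=F(a)$ depends only on $a$. Likewise $h(q(a,b))=G(b)$ depends only on $b$.

By (F3), the maps $F$ and $G$ are continuous and injective. Since $\dim E=2\xi$, invariance of domain shows that $F(A)$ and $G(B)$ are open in $\mathcal{MF}$.

A triangle with sides $e,e'$ has area $\pm\frac12(a_eb_{e'}-a_{e'}b_e)$. The sign is constant on $A\times B$, because the triangle does not degenerate. Summing over the triangles, we find that
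$$I(F(a),G(b))=\|q(a,b)\|$$
is the restriction of a bilinear form on $E\times E$. So on $G(B)$, each function $I(F(a),\cdot)$ is a linear combination of the $2\xi$ coordinates of $G^{-1}$. By homogeneity of $I$, the cones $U=\mathbb R_{>0}F(A)$ and $V=\mathbb R_{>0}G(B)$ have the required property. ∎

The next two lemmas are also ingredients of the argument in [DLR]. We include their proofs.

**Lemma 2.** *If $K\subsetneq\mathcal{PMF}$ is compact and $W\subset\mathcal{PMF}$ is open and nonempty, then some mapping class sends $K$ into $W$.*

*Proof.* Use the notation of (F5). Since orbits are dense, there are mapping classes $m_1,m_2$ with $\lambda^-\notin m_1K$ and $m_2\lambda^+\in W$. Then $m_2f^km_1K\subset W$ for large $k$. ∎

**Lemma 3** (Crofton formula). *For all $q\in\mathcal Q$ and $\alpha\in\mathcal S$,*
$$\ell_q(\alpha)=\frac12\int_0^\pi I(v_\theta(q),\alpha)\,d\theta.$$
*In particular, $\ell_q(\alpha)$ is continuous in $q$.*

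*Proof.* Let $\gamma$ be a deck transformation representing $\alpha$. Take a nonsingular point $p$ on an axis of $\gamma$, and let $\sigma=[p,\gamma p]\subset Y$. We first check the standard fact that
$$I(v(q),\alpha)=\int_\sigma|dx|.\tag{3}$$
Making arbitrarily small detours around the points of $\sigma$ above punctures, and projecting to $S$, proves "$\le$".

For "$\ge$", note that all but countably many vertical leaves in $Y$ avoid the singular points. Each such leaf is a complete geodesic that separates $Y$. By uniqueness of geodesics, a geodesic arc crossing such a leaf transversally meets it only once. Every path with the same endpoints must therefore meet that leaf too. It follows that geodesic arcs minimize $\int|dx|$ among paths with the same endpoints.

Now let $c$ represent $\alpha$, and join $p$ by a path $\delta$ to the $\gamma$-invariant lift of $c$. Follow $\delta$, then $k$ periods of this lift, then $\gamma^k\delta$ backwards. Comparing this path with $[p,\gamma^kp]$ gives
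$$k\int_\sigma|dx|\le k\int_c|dx|+2\int_\delta|dx|.$$
Dividing by $k$ and letting $k\to\infty$ proves (3).

Rotating $q$ does not change $\sigma$, so (3) gives $I(v_\theta(q),\alpha)=\int_\sigma|\mathrm{Re}(e^{i\theta}dz)|$ for every $\theta$. Integrate in $\theta$, using $\int_0^\pi|\mathrm{Re}(e^{i\theta}w)|\,d\theta=2|w|$, to obtain the formula. Continuity follows from (F1) and (F3). ∎

*Proof of Theorem B.* Take $U,V$ as in Lemma 1. Their property persists when one mapping class is applied to both. By Lemma 2 with $K=\overline\Sigma$, we may therefore assume $\Sigma\subset U$. Put
$$O=\{q\in\mathrm{Flat}(S): v_\theta(q)\in V\text{ for all }\theta\in[0,\pi]\}.$$
This set is open, because $v$ is continuous and $[0,\pi]$ is compact.

To see that $O$ is nonempty, take any $q_0$. The projective classes of the foliations $v_\theta(q_0)$ form a compact set $K_0$. By (1), any two distinct points of $K_0$ have positive intersection number. Since $\xi\ge2$, there are two distinct disjoint curves in $\mathcal S$, so $K_0\ne\mathcal{PMF}$. By Lemma 2, some mapping class sends $q_0$ into $O$.

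By Lemma 1, we can choose $\alpha_1,\dots,\alpha_d\in\Sigma$, with $d\le2\xi$, such that every $\alpha\in\Sigma$ satisfies
$$I(\alpha,\nu)=\sum_{j=1}^dc_j(\alpha)\,I(\alpha_j,\nu)\qquad\text{for all }\nu\in V,$$
with constants $c_j(\alpha)$ independent of $\nu$. Substitute $\nu=v_\theta(q)$ and integrate. Lemma 3 gives
$$\ell_q(\alpha)=\sum_{j=1}^dc_j(\alpha)\,\ell_q(\alpha_j)\qquad\text{for all }q\in O.\tag{4}$$

Finally, consider the continuous map
$$L\colon O\to\mathbb R^d,\qquad L(q)=(\ell_q(\alpha_1),\dots,\ell_q(\alpha_d)).$$
Since $\dim O=4\xi-2>2\xi\ge d$, invariance of domain shows that $L$ is not injective. By (4), two metrics with the same image under $L$ give the same length to every curve in $\Sigma$. ∎

This completes the proof of the Main Theorem.

## 5. Isospectral families

Theorem 3 of [DLR] asserts in addition that there are isospectral families whose dimension grows linearly with $\xi$. For closed surfaces their dimension is $2g-3$, which Fu improved to $6g-8$. The Main Theorem does not need this refinement, but it follows quickly from (4).

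**Corollary** (Fu [Fu, Theorem 2]). *If $\Sigma\subset\mathcal S$ is not dense in $\mathcal{PMF}$, then the lengths of all curves in $\Sigma$ are constant on some submanifold of $\mathrm{Flat}(S)$ of dimension at least $2\xi-2$.*

*Proof.* In the proof of Theorem B, choose $q_0$ as in (F4). Then $O$ meets the image of a period chart. Holding one edge vector fixed in that chart gives coordinates on a nonempty open subset $O'\subset O$.

Each $\alpha_j$ has a geodesic representative made of finitely many saddle connections: if a representative meets no vertex, slide it to the boundary of its cylinder. The vector of a saddle connection is an integer combination of edge vectors. So at each point of $O'$, the length of $\alpha_j$ equals one of the countably many continuous expressions
$$\mathrm{Area}(z)^{-1/2}\big(|P_1(z)|+\dots+|P_r(z)|\big),$$
where the $P_k$ are linear forms with integer coefficients.

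By continuity of length and Baire's theorem, there is a nonempty open set on which each component of $L$ is given by a single such expression. Shrink it so that each $P_k$ that occurs vanishes either identically or nowhere. Then $L$ is smooth there. Near a point where its rank is maximal, the constant rank theorem shows that its fibres are submanifolds of dimension at least $4\xi-2-d\ge2\xi-2$. By (4), the lengths of all curves in $\Sigma$ are constant on these fibres. ∎
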